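\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A Strong Maximum Principle for the Tangent Cones of an Invariant Convex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For certain parabolic systems it is known that a solution which takes its values in a convex set $K$, and touches $\partial K$, must have been in $\partial K$ at all earlier times. We prove that the whole tangent cone of $K$ at the solution propagates, with no condition on $\partial K$. Under the classical hypotheses the cone is constant in space. More generally, it is parallel for a connection determined by the system, and for smooth systems it can only grow in time, up to a linear isomorphism. The system may be fully nonlinear, or quasilinear with Osgood coefficients. The only structural hypothesis is a tangency condition which, for smooth systems, is equivalent both to the weak and to the strong maximum principle.
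\end{abstract}

\section*{Introduction}

This paper describes how a solution of a parabolic system lies in the boundary of an invariant convex set once it has touched it. Fix a connected open set $X\subseteq\R^n$, put $\Omega=X\times(0,t^*]$, and let $\bu\in C^{2,1}(\Omega;\R^k)$ solve
\begin{equation}\label{eq}
\bu_t=F[\bu]:=F(x,t,\bu,\nabla\bu,\nabla^2\bu).
\end{equation}
Here $F(x,t,z,p,Y)\in\R^k$, where $p=(p_i)$ and $Y=(Y_{ij})=(Y_{ji})$ have entries in $\R^k$. We write the derivative of $F$ in $Y$ as $Y'\mapsto\sum_{i,j}A_{ij}Y'_{ij}$, with $k\times k$ matrices $A_{ij}=A_{ji}$. The model case is
\begin{equation}\label{model}
\bu_t=D(x,t,\bu)\sum_{i,j}a_{ij}(x,t)\bu_{x_ix_j}+\sum_iM_i(x,t,\bu)\bu_{x_i}+\phi(x,t,\bu),
\end{equation}
in which the $a_{ij}$ are scalars and $D$ and the $M_i$ are matrices.

We assume that $F$ satisfies one of the following two regularity conditions.
\begin{itemize}
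\item[(R1)] $F=\sum_{i,j}A_{ij}(x,t,z,p)Y_{ij}+f(x,t,z,p)$. On each compact set, the $A_{ij}$ are bounded, and $A_{ij}$ and $f$ change by at most $C(\omega(|z-z'|)+|p-p'|)$ when $(z,p)$ is replaced by $(z',p')$. Here $\omega$ is a concave modulus of continuity satisfying Osgood's condition $\int_0^1ds/\omega(s)=\infty$. No regularity in $(x,t)$ is required.
\item[(R2)] $F$ and its first derivatives in $(z,p,Y)$ are continuous in all variables. In this case we put $\omega(s)=s$.
\end{itemize}
As for parabolicity, we ask only that on each compact set the real eigenvalues of $\sum_{i,j}A_{ij}\xi_i\xi_j$ be at least $\lambda|\xi|^2$, for some $\lambda>0$ and all $\xi\in\R^n$.

Now let $K\subseteq\R^k$ be closed and convex, with nonempty interior. Call $v\in\partial K$ \emph{regular} if it belongs to a closed ball of positive radius contained in $K$. There is then exactly one inward unit normal $\nu(v)$. We assume that $K$ is \emph{compatible} with $F$, meaning that for every $(x,t)\in\Omega$ and every $C^2$ map $w$ from a neighborhood of $x$ into $K$,
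\begin{equation}\label{comp}
w(x)\text{ is a regular point of }\partial K\implies \nu(w(x))\cdot F[w](x,t)\ge0 .
\end{equation}
For $z\in K$ let $T(z)$ be the tangent cone and $N(z)$ the cone of inward normals (see \S\,1).

Suppose that $\bu(x,t)\in K$ throughout $\Omega$. We will prove four statements. First, with no further hypothesis, \textbf{the strong maximum principle} holds:
\begin{equation}\label{SMP}
\bu(x_0,t_0)\in\partial K\text{ for some }(x_0,t_0)\in\Omega\implies \bu\in\partial K\text{ on }X\times(0,t_0].
\end{equation}

Second, suppose that $F=F_0(x,t,z,Y)+\sum_iM_i(x,t,z)p_i$, and that $\nu(v)$ is a left eigenvector of each $M_i(x,t,v)$ whenever $v$ is regular. Then \textbf{the tangent cone is constant in space}:
\begin{equation}\label{const}
T(\bu(x,t))=T(\bu(x',t))\quad\text{for all }x,x'\in X\text{ and }0<t\le t^*.
\end{equation}
Equivalently, every supporting hyperplane of $K$ which contains one value of $\bu(\cdot,t)$ contains them all. In particular, $\bu(\cdot,t)$ is constant if it meets an exposed point of $K$.

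Third, drop the eigenvector hypothesis and assume instead that $A_{ij}$ and $M_i:=\partial F/\partial p_i$ exist and are continuous, as they are under (R2). Evaluate them along $\bu$, and let $\Gamma_1,\dots,\Gamma_n$ be continuous matrix functions on $\Omega$ such that
\begin{equation}\label{Gamma}
2\sum_j\nu^{T}A_{ij}\Gamma_j=\nu^{T}M_i\quad\text{for all $i$ and all common left eigenvectors $\nu$ of the }A_{ij}.
\end{equation}
Such $\Gamma_j$ always exist (Lemma \ref{exist}). For (\ref{model}) one can take $\Gamma_j=\frac12\sum_i(a^{-1})_{ji}D^{-1}M_i$. Then \textbf{the tangent cone is parallel}: for each $t$ and each $C^1$ path $x(s)$ in $X$,
\begin{equation}\label{par}
\text{the flow of }\ \dot e=-\sum_j\dot x_j\Gamma_j(x(s),t)\,e\ \text{ maps }T(\bu(x(0),t))\text{ onto }T(\bu(x(s),t)).
\end{equation}

Fourth, assume (R2), and assume either the hypothesis of (\ref{const}) or that the $\Gamma_j$ are $C^2$. The latter can be arranged whenever $F$ and $\bu$ are smooth. Then for $t\le t_0$ and $x,x_0\in X$, some invertible linear map sends $T(\bu(x,t))$ into $T(\bu(x_0,t_0))$. Consequently \textbf{corners of every order propagate backward}:
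\begin{equation}\label{dim}
\dim N(\bu(x_0,t_0))\ge m\implies\dim N(\bu)\ge m\text{ on }X\times(0,t_0].
\end{equation}
The case $m=1$ is (\ref{SMP}).

For smooth Petrovskii parabolic systems we show in \S\,3 that (\ref{comp}) is also necessary, and that the weak and strong maximum principles are equivalent. The examples in \S\,4 show that (\ref{SMP}) fails for every non-Osgood modulus, that (\ref{dim}) fails for Lipschitz $\phi$, and that ``exposed'' cannot be replaced by ``extreme.''

The implication (\ref{SMP}) goes back to H.~Weinberger \cite{We}, who in 1975 treated (\ref{model}) with $D=I$, scalar $M_i$ and a ``slab condition'' on $K$. In 1977 K.~Chueh, C.~Conley and J.~Smoller \cite{CCS} related the weak maximum principle to eigenvector conditions. Under those conditions X.~Wang \cite{Wa} obtained (\ref{SMP}) in 1990 for $C^2$ boundaries. The closest result to ours is that of L.~C.~Evans \cite{Ev}, who allowed any convex $K$. He proved (\ref{SMP}) for (\ref{model}) with $D$ and $(a_{ij})$ locally uniformly positive definite and coefficients Lipschitz in $z$. He assumed that every inward normal $\nu$ at every $v\in\partial K$ is a left eigenvector of $D$ and the $M_i$ and satisfies $\nu\cdot\phi\ge0$. These hypotheses imply (R1) and the hypothesis of (\ref{const}). They also imply (\ref{comp}), because $\nu\cdot w$ has a minimum at $x$. Since (\ref{SMP}) is trivial when $K$ has no interior, we recover his theorem, and (\ref{const}) strengthens its conclusion.

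Parallelism is known for particular convex sets in vector bundles. R.~Hamilton \cite{Ha} proved it in 1986 for nonnegative symmetric forms, together with monotonicity of the rank. S.~Brendle and R.~Schoen \cite{BS} proved it in 2008 for frames of zero isotropic curvature, and B.~Wilking \cite{Wi} extended their argument to his Lie algebraic curvature conditions. As Wilking points out, that argument depends on the variational proof of invariance and not just on invariance itself. Corollary \ref{bundle} gives parallelism for every invariant convex set with interior. Condition (\ref{comp}) is of Nagumo's type; for related criteria for the weak maximum principle see \cite{RW,BQR,KM}.

Wang and Evans study the distance from $\bu$ to $\partial K$, that is, the largest ball in $K$ centered at $\bu$. This ball carries no information once $\bu\in\partial K$. We instead inscribe small ellipsoids centered at $\bu+\Psi e$, where $e$ is a prescribed direction and $\Psi$ is a barrier in the manner of Hopf and Nirenberg \cite{Ni}. Such ellipsoids detect the tangent cone, and they can touch $\partial K$ only at regular points. We move them from one point of $X$ to another, at the price of a small loss in the angle which they subtend at $\bu$.

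\section{Proof of (\ref{SMP}), (\ref{const}) and (\ref{par})}

We write $B(z,r)$ for a closed ball and $\B$ for the closed unit ball of $\R^k$. Subscripts $i,j$ on $h$, $y$ and $\zeta$ denote derivatives in $x$.

\begin{defn}
For $z\in K$, the \emph{tangent cone} $T(z)$ is the closure of $\bigcup_{s>0}s^{-1}(K-z)$, and $N(z)=\{\nu:\nu\cdot e\ge0\text{ for all }e\in T(z)\}$. We abbreviate $T(\bu(x,t))$ to $\bar T(x,t)$.
\end{defn}

\begin{defn}
A \emph{contact} at $(x,t)\in\Omega$ consists of a vector function $c$ and a $k\times k$ matrix function $R$, both $C^{2,1}$ on some cylinder $B(x,\rho)\times[t-\rho,t]$, and a vector $b\in\B$, such that
\begin{enumerate}
\item $\bu+c+R\B\subseteq K$ on the cylinder;
\item $R(x,t)$ is invertible and $v:=(\bu+c+Rb)(x,t)\in\partial K$.
\end{enumerate}
We put $h=c+Rb$. The \emph{size} of the contact is the value at $(x,t)$ of $|h|+|\nabla h|$ under (R1), and of $|h|+|\nabla h|+|h_t|+|\nabla^2h|$ under (R2).
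\end{defn}

At a contact, $v$ lies on a nondegenerate ellipsoid in $K$, so it is regular. Write $\nu=\nu(v)$. Since $b$ minimizes $\nu\cdot Rb$ over $\B$, we have $b=-R^T\nu/|R^T\nu|$ at $(x,t)$. The minimum of $\nu\cdot(\bu+h)$ over the cylinder is attained at $(x,t)$. Together with (\ref{comp}), this gives
\begin{equation}\label{basic}
\nu\cdot h_t+\nu\cdot F[\bu]\le0\le\nu\cdot F[\bu+h]\quad\text{at }(x,t).
\end{equation}

We will need two elementary facts about convex sets.

\begin{lem}\label{convex}
{\rm(i)} For each $z_0\in K$ there are $e_*\in\R^k$ and $r_*>0$ such that $B(z+\kappa e_*,\kappa)\subseteq K$ whenever $z\in K\cap B(z_0,r_*)$ and $0\le\kappa\le r_*$. In particular, for such $z$ we have $B(e_*,1)\subseteq T(z)$, and $\nu\cdot e_*\ge1$ for all unit $\nu\in N(z)$.

{\rm(ii)} Given a compact set of pairs $(z,e)$ with $z\in K$ and $e\in\inte T(z)$, there is $s_0>0$ such that $z+se\in\inte K$ for all these pairs and all $0<s\le s_0$.
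\end{lem}

\begin{proof}
(i) Choose $B(z_*,2r_*)\subseteq K$ and put $e_*=(z_*-z_0)/r_*$. Then $B(z+r_*e_*,r_*)\subseteq K$, and we take convex combinations with $z$.

(ii) The open convex set $\bigcup_{s>0}s^{-1}(\inte K-z)$ has closure $T(z)$, so it equals $\inte T(z)$. Thus the relatively open sets $\{(z,e):z+se\in\inte K\}$ cover our compact set, and they increase as $s$ decreases.
\end{proof}

Fix $(x_0,t_0)\in\Omega$, and take $e_*$ and $r_*$ for $z_0=\bu(x_0,t_0)$. Let $U$ be a compact neighborhood of $(x_0,t_0)$, relative to $\Omega$, on which $|\bu-z_0|\le r_*/2$. A point $(x,t)$ of a set $Q$ is called \emph{inner} if $Q$ contains a cylinder $B(x,\rho)\times[t-\rho,t]$. The next lemma produces contacts.

\begin{lem}\label{slide}
Let $Q\subseteq U$ be compact, and let $c$ and $R$ be continuous on $Q$ and $C^{2,1}$ on its set of inner points. Put $H=c+R\B$ and $\mu(x,t)=\max\{|a|:a\in H(x,t)\}$, and assume $\mu\le r_*/(2+2|e_*|)$. Suppose that the inclusion $\bu+H\subseteq K$ holds at all points of $Q$ which are not inner or at which $R$ is singular, but fails somewhere in $Q$. Then there is a contact at a point of $Q$ with $h=c+Rb+\kappa e_*$, where $\kappa$ is a constant and, at that point,
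\[
0<\kappa\le\mu,\qquad \nu\cdot e_*\ge1,\qquad \nu\cdot(c+Rb)\le-\kappa .
\]
\end{lem}

\begin{proof}
Let $\kappa(x,t)$ be the least $\kappa'\ge0$ for which $\bu+H+\kappa'e_*\subseteq K$ at $(x,t)$. By Lemma \ref{convex}(i), $\kappa(x,t)\le\mu(x,t)$, and $\bu+H+\kappa'e_*\subseteq\inte K$ when $0<\kappa'-\kappa(x,t)\le r_*$. Hence $\kappa(x,t)$ is upper semicontinuous and attains a maximum $\kappa>0$, and $\bu+H+\kappa e_*\subseteq K$ on all of $Q$.

A maximum point is inner and $R$ is invertible there. By minimality, $\bu+H+\kappa e_*$ meets $\partial K$ there, at some $v\in B(z_0,r_*)$. This is the contact. The last inequality follows from $\nu\cdot(v-\bu)\le0$ and $\nu\cdot e_*\ge1$.
\end{proof}

Next we turn (\ref{basic}) into a scalar parabolic inequality. The fact that invariance forces normals to be eigenvectors of the leading coefficients is familiar from \cite{CCS,KM}. At a contact, set
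\[
\begin{aligned}
\hat A_{ij}&=A_{ij}(x,t,v,\nabla\bu+\nabla h,\nabla^2\bu),\\
G&=\nu\cdot\bigl(F(x,t,v,\nabla\bu+\nabla h,\nabla^2\bu)-F(x,t,v,\nabla\bu,\nabla^2\bu)\bigr).
\end{aligned}
\]

\begin{lem}\label{contact}
There are $\lambda,\Lambda,C>0$ with the following property. Let $\gamma=0$ under {\rm(R1)}, and let $\gamma>0$ be arbitrary under {\rm(R2)}. Then at each contact in $U$ of sufficiently small size we have $|G|\le C|\nabla h|$, and there is a symmetric matrix $\lambda I\le(\alpha_{ij})\le\Lambda I$ such that
\begin{gather}
|\nu^T\hat A_{ij}-\alpha_{ij}\nu^T|\le\gamma,\label{eig}\\
\nu\cdot h_t-\sum_{i,j}\alpha_{ij}\,\nu\cdot h_{ij}\le G+C\omega(|h|)+\gamma|\nabla^2h|.\label{ineq}
\end{gather}
\end{lem}

\begin{proof}
The bound on $G$ is the Lipschitz condition in $p$. Let $Y=(Y_{ij})$ be symmetric with all $Y_{ij}\perp\nu$, so that $R(x,t)^{-1}Y_{ij}\perp b$. Let $\tilde b(x+\xi)$ be the unit vector in the direction of $b+\frac12R(x,t)^{-1}\sum Y_{ij}\xi_i\xi_j$. The normalizing factor is $1+O(|\xi|^4)$. So at time $t$ the $K$-valued map $\bu+c+R\tilde b$ has the same value and gradient at $x$ as $\bu+h$, and its Hessian differs by $Y$. By (\ref{comp}),
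\begin{equation}\label{allY}
\nu\cdot F(x,t,v,\nabla\bu+\nabla h,\nabla^2\bu+\nabla^2h+Y)\ge0\quad\text{whenever all }Y_{ij}\perp\nu .
\end{equation}

Under (R1) the left side is affine in $Y$, hence constant on this subspace. This says that $\nu^T\hat A_{ij}=\alpha_{ij}\nu^T$ for some scalars $\alpha_{ij}$. Since $\sum\alpha_{ij}\xi_i\xi_j$ is a real eigenvalue of $\sum\hat A_{ij}\xi_i\xi_j$, the bounds on $(\alpha_{ij})$ follow. Now (\ref{basic}) gives $\nu\cdot h_t\le\nu\cdot(F[\bu+h]-F[\bu])$. Changing the arguments $Y$, $p$ and $z$ of $F$ in turn, we obtain (\ref{ineq}).

Under (R2), suppose that the assertion fails for some $\gamma$ along a sequence of contacts with sizes tending to zero. We may assume that their points tend to $(x,t)\in U$ and their normals to $\nu$. In the limit, (\ref{basic}) and (\ref{allY}) give
\[
\nu\cdot F[\bu](x,t)\le0\le\nu\cdot F(x,t,\bu,\nabla\bu,\nabla^2\bu+Y)\quad\text{whenever all }Y_{ij}\perp\nu .
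\]
So the right side is minimal at $Y=0$, and $\nu^TA_{ij}(x,t,\bu,\nabla\bu,\nabla^2\bu)=\alpha_{ij}\nu^T$. As before, $(\alpha_{ij})$ has bounds depending only on $U$. By continuity of the $A_{ij}$, this matrix satisfies (\ref{eig}) and (\ref{ineq}) for all late terms of the sequence, a contradiction.
\end{proof}

Under (R1) we may replace $\omega(s)$ by $s+\int_1^2\omega(\theta s)\,d\theta$, which is concave and comparable to $\omega$ near $0$. So in both cases we may assume that $\omega\in C^1(0,\infty)$ and $\omega'\ge1$. By concavity, $\omega(Cs)\le C\omega(s)$ for $C\ge1$. Osgood's condition is used only in the following lemma.

\begin{lem}\label{barrier}
Given $L\ge1$ and $Z,\delta>0$, there is $\Psi\in C^2[0,Z]$ with
\[
\Psi(0)=0,\qquad\Psi'>L\omega(\Psi)\ge L\Psi\ge0,\qquad\Psi''\ge L\Psi',\qquad\Psi+\Psi'\le\delta .
\]
Under {\rm(R2)}, $\Psi''=L\Psi'$.
\end{lem}

\begin{proof}
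Choose $s_1>0$ with $s_1+L\omega(s_1)\le\delta$, and then $\eta\in(0,s_1)$ with $\int_\eta^{s_1}ds/\omega(s)\ge LZ$. Solve $\Psi'=L\omega(\Psi+\eta)$ with $\Psi(0)=0$. Then $\Psi+\eta\le s_1$ on $[0,Z]$, and $\Psi''=L\omega'(\Psi+\eta)\Psi'$.
\end{proof}

We come to the main estimate, which compares the tangent cones at two nearby points. Put $C_0=224|e_*|/\lambda$. It is essential that this constant does not depend on the $\epsilon$ below.

\begin{thm}\label{key}
Let $\epsilon>0$ and let $\Gamma^0_1,\dots,\Gamma^0_n$ be constant matrices. Suppose that, for some $C$, all contacts sufficiently near $(x_0,t_0)$ and of sufficiently small size satisfy
\begin{equation}\label{adapt}
G\le2\sum_{i,j}\nu\cdot\hat A_{ij}\Gamma^0_jh_i+C\sum_i|\nu\cdot h_i|+\epsilon|\nabla h| .
\end{equation}
Put $P(x)=I-\sum_j(x-x_0)_j\Gamma_j^0$. Then for all $x_1,x_2$ sufficiently near $x_0$ and all $|e|\le1$,
\[
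P(x_1)e\in\bar T(x_1,t_0)\implies\dist\bigl(P(x_2)e,\bar T(x_2,t_0)\bigr)\le C_0\,\epsilon\,|x_1-x_2| .
\]
\end{thm}

\begin{proof}
Let $d=|x_1-x_2|>0$, and set
\[
\theta=7\epsilon/\lambda,\qquad r=2\theta d,\qquad e'=e+4rP(x_1)^{-1}e_* .
\]
We work so near $(x_0,t_0)$ that we stay in $U$, that (\ref{adapt}) applies, and that $\|P\|,\|P^{-1}\|\le2$ and $|e'|+r\le2$. We also require $4\Lambda\sum_j\|\Gamma_j^0\|\,\|P-I\|\le\epsilon$.

We have
\[
P(x_1)B(e',r)\subseteq P(x_1)e+4rB(e_*,\tfrac12)\subseteq\inte\bar T(x_1,t_0).
\]
By Lemma \ref{convex}(ii), continuity and convexity, there are $s_0>0$ and an arbitrarily small $\tau\in(0,d)$ such that
\begin{equation}\label{tube}
\bu(x,t)+sP(x)B(e',r)\subseteq K\quad\text{if }|x-x_1|\le\tau,\ \ t_0-\tau\le t\le t_0,\ \ 0\le s\le s_0 .
\end{equation}
Define
\[
\zeta=2d\Bigl(1-\frac{t_0-t}{\tau}\Bigr)-|x-x_1|,\qquad Q=\{t\le t_0,\ |x-x_1|\ge\tau,\ \zeta\ge0\}.
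\]
Then $Q\subseteq B(x_1,2d)\times[t_0-\tau,t_0]$, and on $Q$ we have $\zeta\le2d$ and $|\nabla\zeta|=1$. Take $\Psi=\Psi(\zeta)$ from Lemma \ref{barrier}, with $Z=2d$ and with $L$ and $\delta\le s_0$ to be chosen, and put
\[
H=\Psi(\zeta)\,P(x)\,(e'+\theta\zeta\B).
\]
We claim that $\bu+H\subseteq K$ on $Q$. Since $\zeta(x_2,t_0)=d>0$, the claim gives $P(x_2)e'\in\bar T(x_2,t_0)$. This proves the theorem, because $|P(x_2)(e'-e)|\le16r|e_*|=C_0\epsilon d$.

The inclusion is trivial where $\zeta=0$, and follows from (\ref{tube}) where $|x-x_1|=\tau$. All other points of $Q$ are inner, and $H$ is nondegenerate there. If the claim fails, Lemma \ref{slide} therefore gives a contact with
\[
h=\Psi y+\kappa e_*,\qquad y=P(x)(e'+\theta\zeta b),\qquad |y|\le4,\qquad\kappa\le4\Psi,\qquad\sigma:=-\nu\cdot y>0 .
\]
In what follows, $C'$ and the constants in $O(\cdot)$ may depend on $d$ and $\tau$, but not on $L$, $\delta$ or $\gamma$. At the contact,
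\begin{align*}
h_t&=\Psi'\zeta_t\,y+O(\Psi),\qquad h_i=\Psi'\zeta_i\,y+O(\Psi),\\
h_{ij}&=(\Psi''\zeta_i\zeta_j+\Psi'\zeta_{ij})\,y+\Psi'(\zeta_iy_j+\zeta_jy_i)+O(\Psi).
\end{align*}
For fixed $L$, the size of the contact tends to zero with $\delta$. So for fixed $L$ and $\gamma\le1$, and small $\delta$, we may combine (\ref{eig}), (\ref{ineq}) and (\ref{adapt}) to get
\begin{equation}\label{main}
\begin{split}
0\le{}&\sigma(C'\Psi'-\lambda\Psi'')+2\Psi'\sum_{i,j}\alpha_{ij}\zeta_i\,\nu\cdot(y_j+\Gamma^0_jy)\\
&+4\epsilon\Psi'+C'\omega(\Psi)+C'\gamma(\Psi'+\Psi'').
\end{split}
\end{equation}

We have no positive lower bound for $\sigma$, so the gain must come from the second term. Observe that
\[
y_j+\Gamma_j^0y=\Gamma_j^0(P-I)(e'+\theta\zeta b)+\theta\zeta_jPb,\qquad\nu\cdot Pb=-|P^T\nu|\le-\tfrac12 .
\]
Hence the second term in (\ref{main}) is at most $(\epsilon-\lambda\theta)\Psi'=-6\epsilon\Psi'$.

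Choose $L\ge\max(1,C'/\lambda,C'/\epsilon)$. Then the first term is nonpositive and $C'\omega(\Psi)\le\epsilon\Psi'$. Under (R1) the last term vanishes. Under (R2) it equals $C'\gamma(1+L)\Psi'$, and we choose $\gamma$ to make it less than $\epsilon\Psi'$. Finally choose $\delta$ small. The right side of (\ref{main}) is then negative, and this contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of (\ref{SMP})]
Let $\bu(x_0,t_0)\in\partial K$, and let $\nu_0\in N(\bu(x_0,t_0))$ be a unit vector. Since $|G|\le C|\nabla h|$, Theorem \ref{key} applies with $\Gamma^0_j=0$ and $\epsilon=C$. If $x_1$ is near $x_0$ and $\bu(x_1,t_0)\in\inte K$, then $-\nu_0\in\bar T(x_1,t_0)$, and so
\[
1\le\dist(-\nu_0,\bar T(x_0,t_0))\le C_0C|x_1-x_0| .
\]
Thus the closed set $\{x\in X:\bu(x,t_0)\in\partial K\}$ is also open. The same holds at every time, so each $\bu(\cdot,t)$ lies entirely in $\partial K$ or entirely in $\inte K$.

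Choose $\rho\le1$ with $B(x_0,\rho)\times[t_0-\rho^2,t_0]\subseteq U$, and let $\beta\ge1$. Suppose that $\bu(\cdot,t_1)\in\inte K$ for some $t_1\in(t_0-\rho^2/\beta,t_0)$. Put
\[
\zeta=\rho^2-|x-x_0|^2-\beta(t-t_1),\qquad Q=\{t_1\le t\le t_0,\ \zeta\ge0\},\qquad H=\Psi(\zeta)\B,
\]
where $L=Z=1$ and $\delta$ is small. The inclusion $\bu+H\subseteq K$ holds where $t=t_1$ or $\zeta=0$, and it fails at $(x_0,t_0)$. Lemma \ref{slide} gives a contact with $h=-\Psi\nu+\kappa e_*$ and $\kappa\le\Psi$. By (\ref{ineq}), with $\gamma\le1$,
\[
(\beta-2n\Lambda)\Psi'\le C'\Psi',
\]
where $C'$ does not depend on $\beta$ or $t_1$. This is impossible for large $\beta$.

Hence the set of times at which $\bu(\cdot,t)\in\partial K$ contains a left neighborhood of each of its points. Being closed in $(0,t^*]$, it contains $(0,t_0]$.
\end{proof}

\begin{proof}[Proof of (\ref{const}) and (\ref{par})]
For (\ref{const}) put $\Gamma_j=0$. As $X$ is connected, it suffices in both cases to prove (\ref{par}). We first check that, at any $(x_0,t_0)$, (\ref{adapt}) holds with $\Gamma_j^0=\Gamma_j(x_0,t_0)$ for \emph{every} $\epsilon>0$.

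Under the hypothesis of (\ref{const}), $G=\sum_i\nu\cdot M_i(x,t,v)h_i\le C\sum_i|\nu\cdot h_i|$, as required. Under that of (\ref{par}), consider contacts tending to $(x_0,t_0)$ with sizes tending to zero. Then $G=\sum_i\nu\cdot M_i(x_0,t_0)h_i+o(|\nabla h|)$. By (\ref{eig}), every limit of their normals is a common left eigenvector of the $A_{ij}(x_0,t_0)$. So (\ref{Gamma}) shows that $\nu^TM_i(x_0,t_0)-2\sum_j\nu^T\hat A_{ij}\Gamma_j^0\to0$, which gives (\ref{adapt}).

Now let $\Pi(s)$ be the flow in (\ref{par}), and put $S(s)=\Pi(s)^{-1}\bar T(x(s),t)$. Fix $s'$ and take $(x_0,t_0)=(x(s'),t)$. Then
\[
\Pi(s)\Pi(s')^{-1}=P(x(s))+o(|s-s'|).
\]
Apply Theorem \ref{key} to the points $x(s)$ and $x(s')$, in both orders. Since $\epsilon$ is arbitrary, the unit vectors of each of the cones $S(s)$, $S(s')$ lie uniformly within $o(|s-s'|)$ of the other cone. The nearest point to a vector $e$ in a closed convex cone has norm at most $|e|$. So for every $e$, the function $s\mapsto\dist(e,S(s))$ has derivative zero at every $s'$. It is therefore constant, and $S(s)=S(0)$.
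\end{proof}

It remains to show that a connection is always available.

\begin{lem}\label{exist}
If $A_{ij}$ and $M_i$, evaluated along $\bu$, are continuous (or smooth), then (\ref{Gamma}) has a continuous (or smooth) solution.
\end{lem}

\begin{proof}
Condition (\ref{Gamma}) is preserved by convex combinations, so by a partition of unity it is enough to work near one point. Let $\mathcal A$ be the $nk\times nk$ matrix with blocks $A_{ij}$. Choose a circle about $0\in\mathbb C$, of radius less than $\lambda$, which misses the spectrum of $\mathcal A$ near that point. Let $g(z)=1/z$ outside the circle and $g(z)=0$ inside. The matrix $\mathcal B=(B_{jl})=g(\mathcal A)$ is real and as regular as $\mathcal A$. Moreover $\mathcal{AB}$ fixes every left eigenvector of $\mathcal A$ whose eigenvalue is at least $\lambda$.

Suppose $\nu^TA_{ij}=\alpha_{ij}\nu^T$ for all $i,j$, with $\nu\ne0$. Then $(\alpha_{ij})\ge\lambda I$. For each eigenvector $\xi$ of $(\alpha_{ij})$, the row $(\xi_1\nu^T,\dots,\xi_n\nu^T)$ is a left eigenvector of $\mathcal A$ with the same eigenvalue. These $\xi$ span $\R^n$, so $\sum_j\nu^TA_{ij}B_{jl}=\delta_{il}\nu^T$. Take $\Gamma_j=\frac12\sum_lB_{jl}M_l$.
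\end{proof}

\section{Proof of (\ref{dim})}

In this section we assume (R2), and that (\ref{par}) holds with $\Gamma_j$ of class $C^2$. This includes the setting of (\ref{const}), where $\Gamma_j=0$. Let
\[
\cL y=\sum_{i,j}A_{ij}y_{ij}+\sum_iM_iy_i+\frac{\partial F}{\partial z}\,y
\]
be the linearization of $F$ along $\bu$. Fix $x_0\in X$. For $x$ near $x_0$, let $\Pi(x,t)$ be the flow (\ref{par}) along the segment from $x_0$ to $x$. It is $C^2$, so the matrix $W(t)=(\cL\Pi)(x_0,t)$ is continuous in $t$.

\begin{thm}\label{time}
For $t_1\le t_2$, the flow of $\dot e=W(t)e$ maps $\bar T(x_0,t_1)$ into $\bar T(x_0,t_2)$.
\end{thm}

Together with (\ref{par}), this gives for $t\le t_0$ an invertible $S$ with $S\bar T(x,t)\subseteq\bar T(x_0,t_0)$. Then $S^TN(\bu(x_0,t_0))\subseteq N(\bu(x,t))$, and (\ref{dim}) follows.

\begin{proof}
The assertion is local in time. So we may work in $B(x_0,\rho)\times J\subseteq U$, where $U$ and $e_*$ are as in \S\,1, $\rho\le1$, and $J$ is a compact interval of length at most $1$. It suffices to prove that
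\begin{equation}\label{euler}
\dist\bigl(e+\tau W(t_1)e,\ \bar T(x_0,t_1+\tau)\bigr)=o(\tau)\quad\text{as }\tau\downarrow0,
\end{equation}
uniformly for $t_1,t_1+\tau\in J$ and $e\in\bar T(x_0,t_1)\cap\B$. Indeed, for a solution $e(t)$ of the linear equation, the function $d(t)=\dist(e(t),\bar T(x_0,t))$ then satisfies $d(t+\tau)\le(1+C\tau)d(t)+o(\tau)$ uniformly. Iterating over finer and finer partitions shows that $d$ stays zero once it is zero.

Choose $C_1\ge1$ such that $|\cL(ga)|\le C_1(|g|+|\nabla g|+\|\nabla^2g\|)$ for scalar functions $g$ and constant vectors $|a|\le|e_*|+1$. On $Q=B(x_0,\rho)\times[t_1,t_1+\tau]$ put
\[
y=\Pi(x,t_1)e+(t-t_1)W(t_1)e,\qquad\varrho^2=|x-x_0|^2+(12C_1+2)(t-t_1).
\]
The function $y_t-\cL y$ vanishes at $(x_0,t_1)$. By uniform continuity, for each $\eta>0$ there is $C_\eta$, independent of $t_1$, $\tau$ and $e$, such that $|y_t-\cL y|\le\eta+C_\eta\varrho$. Increase $C_\eta$ so that also $C_\eta\rho^3>2\sup|y|$. For $r>0$ let
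\[
g=\exp\bigl(4C_1(t-t_1)\bigr)\bigl(r+2\eta(t-t_1)+C_\eta\varrho^3\bigr).
\]
From $|\nabla\varrho^3|\le3\varrho$, $\|\nabla^2\varrho^3\|\le6\varrho$ and $(\varrho^3)_t=(18C_1+3)\varrho$ we obtain
\begin{equation}\label{super}
\tfrac12g_t-C_1(g+|\nabla g|+\|\nabla^2g\|)\ge r+|y_t-\cL y| .
\end{equation}

Let $\chi=s\exp(-C_1(t-t_1))$ and $H=\chi\,\bigl(y+gB(e_*,\frac12)\bigr)$. We claim that $\bu+H\subseteq K$ on $Q$ for small $s>0$. On the parabolic boundary of $Q$ we have $y+gB(e_*,\frac12)\subseteq\inte\bar T$. At $t=t_1$ this holds because $y\in\bar T$ by (\ref{par}), and on the side it holds because $g>2|y|$. By Lemma \ref{convex}(ii), the claim is true there.

If the claim fails for arbitrarily small $s$, Lemma \ref{slide} gives contacts with
\[
h=\chi q+\kappa e_*,\qquad q=y+ga,\qquad a=e_*+b/2,
\]
where $\nu\cdot a\ge\frac12$, $\chi\,\nu\cdot q\le-\kappa$ and $\kappa=O(s)$. By (\ref{basic}) and (R2),
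\[
C_1\kappa+\chi\,\nu\cdot q_t\le\nu\cdot h_t\le\nu\cdot\cL h+o(s)\le\chi\,\nu\cdot\cL q+C_1\kappa+o(s).
\]
So $\nu\cdot(q_t-\cL q)\le o(1)$ as $s\to0$, whereas (\ref{super}) gives $\nu\cdot(q_t-\cL q)\ge r$. This proves the claim.

It follows that $y+ge_*\in\bar T$ at $(x_0,t_1+\tau)$. Letting $r\to0$, we bound the left side of (\ref{euler}) by $C(\eta\tau+C_\eta\tau^{3/2})$, with $C$ independent of $\eta$. Since $\eta$ is arbitrary, (\ref{euler}) follows.
\end{proof}

\section{Necessity of (\ref{comp})}

Here a \emph{cylinder} is a set $B(x_0,\rho)\times[t_1,t_2]\subseteq\Omega$, and solutions on it are $C^{2,1}$ up to the boundary.

\begin{thm}
Let $F$ be smooth and parabolic in the sense of Petrovskii, that is, all eigenvalues of $\sum A_{ij}\xi_i\xi_j$ have positive real part for $\xi\ne0$. For a closed convex set $K$ with nonempty interior, the following are equivalent.
\begin{enumerate}
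\item[\rm(i)] $K$ is compatible with $F$.
\item[\rm(ii)] On every cylinder, each solution which lies in $K$ on the parabolic boundary lies in $K$ throughout.
\item[\rm(iii)] On every cylinder, each $K$-valued solution satisfies the strong maximum principle in $\inte B(x_0,\rho)\times(t_1,t_2]$.
\end{enumerate}
\end{thm}

We use the classical local well-posedness of such systems on a torus, a standard consequence of the linear Schauder theory \cite{Ei} and the inverse function theorem. Given a smooth initial value, all smooth initial values close to it in $C^3$ have solutions on a common time interval. These solutions are $C^{2,1}$ up to the initial time and depend continuously on the data in the uniform norm.

\begin{proof}
We have shown that (i) implies (iii). To see that it implies (ii), take $B(z_*,2r)\subseteq K$ and $\kappa=\eta\exp(L(t-t_1))$, with $L$ large and then $\eta>0$ small. The balls $\bu+\kappa(z_*-\bu+r\B)$ lie in $\inte K$ on the parabolic boundary. At a first time when one of them meets $\partial K$, we have a contact with $h=\kappa(z_*-\bu+rb)$. The derivation of (\ref{basic}) did not use $\bu\in K$, so $\nu\cdot h_t\le C\kappa$ with $C$ independent of $L$. On the other hand, $\nu\cdot(z_*-v)\ge2r$ gives $\nu\cdot h\ge r\kappa/2$, and hence $\nu\cdot h_t\ge(Lr/2-C)\kappa$. For large $L$ there is therefore no contact, and (ii) follows as $\eta\to0$.

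Conversely, suppose that (\ref{comp}) fails for $w$ at $(x_0,t_0)$. By continuity we may assume $t_0<t^*$. Take $e_*$ for $z_0=w(x_0)$, and replace $w$ by its quadratic Taylor polynomial plus $\epsilon|x-x_0|^2e_*$. For small $\epsilon>0$ we still have $\nu\cdot F[w](x_0,t_0)<0$. By Lemma \ref{convex}(i), $w(x)\in\inte K$ for $0<|x-x_0|\le\rho$ if $\rho$ is small.

Modify $F$ and $w$ for $x\notin B(x_0,\rho)$ so that they become periodic, by composing with a smooth periodic map into $X$ which is the identity near that ball. Let $\bu^\kappa$ be the solution equal to $w+\kappa e_*$ at time $t_0$. For small $\tau>0$, $\bu^0$ lies in $\inte K$ on the side of $B(x_0,\rho)\times[t_0,t_0+\tau]$, and $\bu^0(x_0,t_0+\tau)\notin K$. Both properties persist for small $\kappa>0$, and then $\bu^\kappa\in\inte K$ on the whole parabolic boundary. So (ii) fails. Stopping $\bu^\kappa$ when it first meets $\partial K$ in the cylinder shows that (iii) fails too.
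\end{proof}

\section{Vector bundles and examples}

Let $E$ be a vector bundle over a connected manifold, with smooth families of connections $\nabla^t$ on $E$ and of metrics $g(t)$ on the base. Let $\mathcal K\subseteq E$ be preserved by the parallel transport of each $\nabla^t$, and have closed convex fibers with nonempty interior. Let $\phi(x,t,\cdot)$ be a vector field on $E_x$ which is locally Lipschitz, locally uniformly in $(x,t)$, and which satisfies $\phi(x,t,z)\in T(z)$ on $\mathcal K_x$. These are the usual hypotheses of Hamilton's weak maximum principle \cite{Ha}, without compactness.

\begin{cor}\label{bundle}
If a $C^{2,1}$ section $\bu$ of $\mathcal K$ solves $\bu_t=\Delta\bu+\phi(x,t,\bu)$ for $0<t\le t^*$, then for each $t$ the tangent and normal cones of $\mathcal K$ along $\bu(\cdot,t)$ are invariant under $\nabla^t$-parallel transport. If $\phi$ is $C^1$, then (\ref{dim}) holds as well.
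\end{cor}

\begin{proof}
Normals are regarded here as covectors. Trivialize $E$ locally by radial transport for one of the connections, so that $\mathcal K=X\times K$, and write $\nabla^t_j=\partial_j+\Theta_j$. Let $w$ be a section of $\mathcal K$ and $\nu\in N(w(x))$. Transporting $w$ back to $x$ along a geodesic gives a curve in $\mathcal K_x$ through $w(x)$. Hence $\nu\cdot\Delta w(x)\ge0$, and (\ref{comp}) holds.

In this trivialization $A_{ij}=g^{ij}I$, and $M_i$ is $2\sum_jg^{ij}\Theta_j$ plus a scalar matrix. So (\ref{Gamma}) is solved by a smooth $\Gamma_j$ equal to $\Theta_j$ plus a scalar matrix. The scalar part changes the transport by a positive factor, which has no effect on cones. Now apply (\ref{par}) and (\ref{dim}).
\end{proof}

In particular, the corollary applies to a Ricci flow whose curvature lies in any closed, convex, $O(n)$-invariant set with interior which is preserved by Hamilton's ODE. For nonnegative isotropic curvature, a frame of zero isotropic curvature defines an element of the normal cone, and we recover the parallelism proved in \cite{BS}.

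We end with four examples, in each of which $X=\R$ and $K$ is compatible.

\begin{exa}[Osgood's condition is sharp for (\ref{SMP})]
Let $\omega$ be a concave modulus with $\int_0^1ds/\omega(s)<\infty$, and let $K=[0,\infty)$. The function $u(t)$ defined by $\int_0^{u}ds/\omega(s)=(1-t)_+$ solves $u_t=u_{xx}-\omega(|u|)$. It is positive for $t<1$ and vanishes at $t=1$.
\end{exa}

\begin{exa}[The connection is needed]
Let $K$ be the unit disc, let $J$ be the rotation by $\pi/2$, and let $F[\bu]=\bu_{xx}+2J\bu_x-\bu$. Where a $K$-valued map $w$ has $|w|=1$, we have $-w\cdot F[w]\ge(|w_x|-1)^2$, so (\ref{comp}) holds. The stationary solution $\bu=\exp(-xJ)(1,0)^T$ runs around $\partial K$. Its tangent cones are parallel for $\Gamma=J$, but they are not constant.
\end{exa}

\begin{exa}[Extreme points are not enough]
Let $g(s)=\min(s,0)^4$, $K=\{z_2\ge g(z_1)\}$ and $\phi(z)=-2(1,g'(z_1))$. The field $\phi$ is tangent to $\partial K$, and $\bu=(x^2,0)$ solves $\bu_t=\bu_{xx}+\phi(\bu)$. This solution meets the extreme point $(0,0)$ but is not constant. So in (\ref{const}) the tangent cone cannot be replaced by the smallest face containing $\bu(x,t)$.
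\end{exa}

\begin{exa}[Lipschitz continuity is not enough for (\ref{dim})]
Let $K=\{z_3\ge(z_1+|z_2|)_+^2\}$ and $\phi(z)=(1,0,2(z_1+|z_2|)_+)$. The flow of this Lipschitz field preserves $\partial K$, and $\bu=(t-1,0,(t-1)_+^2)$ solves $\bu_t=\bu_{xx}+\phi(\bu)$. Here $\dim N(\bu)=1$ for $t\le1$, while $\dim N(\bu)=2$ for $t>1$.
\end{exa}

\end{document}
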